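\documentclass[pre,aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Exact percolation in small-world networks with rewired bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve percolation on a ring whose broken bonds are either deleted or re-attached at one end, as Watts and Strogatz prescribed, and to which independent long-range bonds may also be added. The known solution covers independent bonds only. Its non-classical critical point, at $n=1/4$ long-range bonds per broken bond, extends to a curve $n=(1+a)^2/4$, where $a$ is the re-attachment probability. The curve ends at the original nearest-neighbor Watts--Strogatz graph, which is critical at every rewiring probability. The fraction of sites in its largest cluster is not the value $\sqrt3/2$ that independent bonds give at weak rewiring. It stays random in the thermodynamic limit, with mean $0.7578$. We find the joint law of all macroscopic clusters in a two-parameter window around this point. Together, the results determine the largest cluster for every scaling of the parameters in which the mean number of broken bonds diverges.
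\end{abstract}
\maketitle

\section{Introduction}
\subsection{Small-world networks}

Watts and Strogatz (WS) built small-world networks by rewiring a ring~\cite{WS}. A rewired bond keeps one endpoint, and its other endpoint moves to a random site. Each long-range bond is therefore attached to the place where a local bond is missing. This correlation is awkward, and rewiring can also detach parts of the graph. Most exact work uses a variant in which both ends of a long-range bond are random~\cite{NW}. We call such bonds \emph{free}.

\subsection{Percolation on small-world graphs}

Percolation on a chain with free bonds was solved by Kaufman and Kardar~\cite{KK} and by Moore and Newman~\cite{MN}. Turova and Vallier~\cite{TV} proved the solution at fixed parameters, using the theory of inhomogeneous random graphs~\cite{BJR}. Thresholds for related rings were proved in Ref.~\cite{Bec}.

Cohen, Dawid, Kardar and Bar-Yam~\cite{CDKB} broke a fraction $q$ of the local bonds and added $n$ free bonds per broken bond. They found a non-classical critical point as $q\to0$. The percolation probability $P$ jumps there, and the mean finite-cluster size $S$ diverges, with three regimes $n<1/4$, $n=1/4$ and $n>1/4$. They took $n=1$, where $P\to\sqrt3/2$, to represent the original WS graph. That choice matches the numbers of bonds but omits their attachment to the breaks.

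Here we solve a family that contains both their model and the original construction. Theorem~\ref{bulk} gives $P$ wherever it is deterministic, even when the parameters depend on the system size. Theorem~\ref{window} gives the law of the clusters in the remaining window, which contains the original graph. Attachment changes the threshold and the scaling function, and at the WS point it destroys self-averaging.

The starting point is that a rewired ring is a random mapping of its intact segments. Poisson--Dirichlet limits for random mappings are known~\cite{Aldous85,AMP,HJ}, and the WS point itself can be deduced from them once this reduction is made. Cutting the edges of a uniform mapping was studied by Hansen and Jaworski~\cite{HJcut}. The stable masses that appear when a random tree is cut are due to Aldous and Pitman~\cite{AP}, and partitions of the product form found below belong to the Poisson--Kingman theory~\cite{Pitman}. To our knowledge, the solution for the rewired ring and the window law with both deleted and free bonds are new.

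\section{Percolation with rewired and free bonds}
\subsection{Model and formalism}\label{model}

Take a ring of $N$ sites and parameters $0<q\le1$, $0\le a\le1$ and $b\ge0$. Throughout,
\[
\eps=1-a,\qquad \sigma=2-q .
\]
Independently for each $i$, the bond $(i,i+1)$ is
\begin{itemize}
\item kept, with probability $1-q$;
\item replaced by a bond from $i$ to a uniform random site, with probability $qa$;
\item deleted, with probability $q\eps$.
\end{itemize}
We then add a Poisson number of free bonds, with mean $Nqb$ and independent uniform endpoints. There are $n=a+b$ long-range bonds per broken bond. Reference~\cite{CDKB} treats $a=0$, and the WS graph is $a=1$, $b=0$. Loops and double bonds are allowed until Sec.~\ref{original}. We write $x_1\ge x_2\ge\cdots$ for the cluster sizes divided by $N$.

The kept and rewired bonds form the \emph{skeleton}. Orient the bond belonging to $i$ away from $i$. Every site then has one outgoing arrow, except the \emph{roots}, whose bond was deleted. Two sites lie in the same skeleton cluster exactly when their forward orbits meet.

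The broken bonds cut the ring into segments. The last site of a segment is either a root or points to a uniform site. For $N\to\infty$ a segment has a geometric length $L$ of mean $1/q$, and the number of segments pointing into it is Poisson with mean $aqL$. For $\eps>0$, the cluster of a root is thus a subcritical branching process of segments, with mean offspring $a$. Let $\mathcal T$ be its number of sites. Then $T=\E e^{-h\mathcal T}$ satisfies
\[
T=\E e^{-[h+aq(1-T)]L},\qquad\text{that is,}\qquad T=[q+(1-q)T]\,e^{-h-aq(1-T)} .
\]
With $u=1-T$ this reads $h=H(u)$, where we define
\begin{equation}\label{defs}
H(u)=\ln\frac{1-(1-q)u}{1-u}-aqu,\qquad
y(u)=(1-u)[1-(1-q)u],\qquad
\Phi(u)=\frac{1-y}{1-ay}.
\end{equation}
Differentiation gives $H'=q(1-ay)/y>0$.

Roots have density $q\eps$, so the size $C$ of the skeleton cluster of a typical site has the law $\Pr(C=l)=q\eps\, l\Pr(\mathcal T=l)$. Hence
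\begin{equation}\label{Claw}
\E e^{-H(u)C}=\frac{q\eps}{H'(u)}=1-\Phi(u),\qquad
\E C=\frac{\Phi'(0)}{H'(0)}=\frac{\sigma}{q\eps^2}.
\end{equation}

\subsection{Mean-field percolation}

A skeleton cluster of size $C$ carries a Poisson number of free bonds, with mean $2qbC$. Each leads to the cluster of a uniform site. In a ghost field $h$, the branching equation of Refs.~\cite{KK,MN} is therefore
\begin{equation}\label{branch}
P=1-\E e^{-(h+2qbP)C}.
\end{equation}
By Eq.~(\ref{Claw}), the equation of state is
\begin{equation}\label{eos}
P=\Phi(u),\qquad H(u)=h+2qb\,\Phi(u).
\end{equation}
Let $P(q,a,b)$ be its largest solution at $h=0$. For $\eps=0<b$, set $P(q,a,b)=1$.

The right side of Eq.~(\ref{branch}) is strictly concave in $P$ when $b>0$. At $h=0$ its initial slope is
\[
c=2qb\,\E C=2\sigma b/\eps^2 .
\]
Thus $P>0$ exactly when $c>1$, and the critical surface is
\begin{equation}\label{surface}
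2b\,(2-q)=(1-a)^2 .
\end{equation}

\begin{theorem}\label{bulk}
Let $N\to\infty$, with $q,a,b$ allowed to depend on $N$. If $Nq\to\infty$ and $Nq(\eps^2+b)\to\infty$, then $x_1-P(q,a,b)\to0$ and $x_2\to0$ in probability.
\end{theorem}
The proof is in Appendix~\ref{appB}.

At fixed parameters with $\eps>0$, the mean finite-cluster size is
\begin{equation}\label{S}
S=\frac{\partial P}{\partial h}\Big|_{h=0^+}=\frac{\Phi'(u)}{H'(u)-2qb\,\Phi'(u)},
\qquad\text{so that}\qquad
S=\frac{\sigma}{q(\eps^2-2\sigma b)}\quad(c<1).
\end{equation}
Equation~(\ref{branch}) is analytic at $P=h=0$ and has a nonzero quadratic term. Crossing the surface~(\ref{surface}) at fixed $q$ and $\eps>0$ therefore gives the mean-field exponents $\beta=\gamma=1$.

\section{Generalized Watts--Strogatz graphs}
\subsection{Percolation}

Fix $a<1$ and $b$, and let $q\to0$. With $z=1-u$ we have $H/q\to u(1-az)/z$ and $y\to z^2$. The nontrivial solution of Eq.~(\ref{eos}) at $h=0$ becomes
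\begin{equation}\label{q0}
(1-az)(1-az^2)=2bz(1+z),\qquad P=\frac{1-z^2}{1-az^2}.
\end{equation}
The left side of the first equation is nonincreasing in $z$, and the right side increases. A root in $(0,1)$ exists exactly when $4b>\eps^2$, and it is simple. Equivalently, $n$ must exceed
\[
n_c=\tfrac14(1+a)^2 .
\]
Equation~(\ref{S}) now gives three regimes:
\begin{equation}
\begin{array}{lll}
n<n_c: & P\to0, & S\simeq 2/[q(\eps^2-4b)],\\[2pt]
n=n_c: & P\to0, & S\simeq 4/(q\eps)^2,\\[2pt]
n>n_c: & P\to\text{Eq.~(\ref{q0})},\quad & S\propto 1/q .
\end{array}
\end{equation}
In each regime $P$ jumps to $1$ at $q=0$, where the ring is intact. Setting $a=0$ recovers the regimes of Ref.~\cite{CDKB}, and $b=1$ then gives $P=\sqrt3/2$.

Pure rewiring, $b=0$, behaves differently. For every $q$ and every $n=a<1$ there is no giant cluster, and
\[
S=\frac{2-q}{q(1-n)^2}.
\]
The threshold is $n=1$, and $S$ diverges there with exponent $\gamma=2$. The WS graph lies on the critical surface at every rewiring probability.

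\subsection{Scaling}

Let $\eps\to0$ and put $u=\eps\omega/\sigma$. Since $1/y=1+\sigma u+O(u^2)$, we have, uniformly in $q$,
\[
\frac{\sigma H}{q\eps^2}\to\omega+\frac{\omega^2}{2},\qquad 1-\Phi\to\frac1{1+\omega}.
\]
By Eq.~(\ref{Claw}),
\begin{equation}\label{chi}
\E\exp(-t\,q\eps^2C/\sigma)\to(1+2t)^{-1/2}.
\end{equation}
This is the transform of the square of a standard Gaussian. With $\tilde h=\sigma h/(q\eps^2)$, the equation of state takes the scaling form
\begin{equation}\label{scal}
(1-P)^{-2}=1+2cP+2\tilde h .
\end{equation}
At $h=0$ and $c>1$ this gives $P=1-(1+\sqrt{1+8c})/(4c)$. So every value in $[0,1)$ is a limit of $P$ at the WS point, at any fixed $q$.

Theorem~\ref{bulk} does not apply when $Nq\eps^2$ and $Nqb$ stay bounded. We now solve that case. A hat denotes the Laplace transform in $x$, with variable $s$, and $v=\sqrt{2s}$. The inverse transform of $v^{-m}$ is
\[
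g_m(x)=\frac{x^{m/2-1}}{2^{m/2}\,\Gamma(m/2)} .
\]
For $\lambda,B\ge0$, define
\[
Z(x)=\frac{1}{\sqrt{2\pi x}}\exp\Big(Bx^2-\frac{\lambda^2}{2x}\Big),\qquad
w_0(x)=\frac{\lambda}{\sqrt{2\pi}\,x^{3/2}}+\frac1{2x}.
\]
Define $w=w_0+\sum_{j\ge1}B^jw_j$ by the following identity of formal power series in $B$:
\begin{equation}\label{series}
\sum_{j\ge1}B^j\hat w_j=\ln\sum_{j\ge0}\frac{B^j\,\theta_{2j}(\lambda v)}{j!\,v^{4j}},
\qquad
\theta_m(z)=\sum_{i=0}^m\frac{(m+i)!}{(m-i)!\,i!\,2^i}\,z^{m-i}.
\end{equation}
The $\theta_m$ are the reverse Bessel polynomials. Each $w_j$ with $j\ge1$ is a finite combination of the $g_m$. For example,
\[
w_1=\frac{\lambda^2}{2}+3\lambda\sqrt{\frac{x}{2\pi}}+\frac{3x}{4}.
\]

\begin{theorem}\label{window}
Suppose that $Nq\to\infty$, $\eps\sqrt{Nq/\sigma}\to\lambda<\infty$ and $Nqb\to B<\infty$. Then $(x_1,x_2,\ldots)$ converges in distribution in $\ell^1$ to a random sequence with sum one. The series for $w(x)$ converges for all $x>0$. In the limit, the expected density of ordered $r$-tuples of distinct clusters with fractions $y_1,\ldots,y_r$ is
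\begin{equation}\label{rho}
\rho_r(y_1,\ldots,y_r)=w(y_1)\cdots w(y_r)\,\frac{Z(1-y_1-\cdots-y_r)}{Z(1)},\qquad \sum_i y_i<1 .
\end{equation}
\end{theorem}

At most $1/x$ clusters exceed a fraction $x$, so these densities determine the law by finite inclusion--exclusion. In particular, for $x\ge1/2$,
\begin{equation}\label{tail}
\Pr(x_1>x)\to\int_x^1w(y)\,\frac{Z(1-y)}{Z(1)}\,dy .
\end{equation}
Every parameter sequence with $Nq\to\infty$ has a subsequence covered by Theorem~\ref{bulk} or Theorem~\ref{window}.

The proof uses a sampling formula, derived in Appendix~\ref{appA}. Let $p_\alpha$ be the fraction of sites in segment $\alpha$, and put $\delta^2=\sum_\alpha p_\alpha^2$. Define
\[
f_1(t)=\lambda+t,\qquad f_{m+1}(t)=\int_0^t t'f_m(t')\,dt' .
\]
Induction gives, with $(-1)!!=0!!=1$,
\begin{equation}\label{fhat}
\int_0^\infty e^{-vt}f_m(t)\,dt=\lambda\,(2m-3)!!\,v^{1-2m}+(2m-2)!!\,v^{-2m}.
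\end{equation}

\begin{lemma}\label{sample}
Let $Nq\to\infty$ and $\eps\to0$. Then $\delta^2Nq/\sigma\to1$ in probability. Draw $k$ independent uniform sites and fix a partition of them into blocks of sizes $k_1,\ldots,k_r$. Given the segments, the skeleton clusters induce this partition with probability $(1+o(1))\,Q_{\eps/\delta}(k_1,\ldots,k_r)$, where
\[
Q_\lambda(k_1,\ldots,k_r)=\int_0^\infty e^{-t^2/2-\lambda t}\,(f_{k_1}*\cdots*f_{k_r})(t)\,dt .
\]
The relative error tends to zero in probability, even if $\eps/\delta\to\infty$.
\end{lemma}

\noindent\emph{Proof of Theorem~\ref{window}.}

\emph{Step 1: the skeleton.} Write $Z_0$ for $Z$ at $B=0$. Its transform is $\hat Z_0=e^{-\lambda v}/v$. For $m\ge1$, the transform of $x^mw_0(x)$ is the right side of Eq.~(\ref{fhat}). With $f=f_{k_1}*\cdots*f_{k_r}$, the convolution of $Z_0$ and the $r$ functions $x^{k_i}w_0$ therefore has transform
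\[
\int_0^\infty f(t)\,\frac{e^{-(\lambda+t)v}}{v}\,dt .
\]
Invert this at $x=1$ and divide by $Z_0(1)$. The result is
\begin{equation}\label{moments}
\int\prod_{i=1}^r\big[y_i^{k_i}w_0(y_i)\,dy_i\big]\,\frac{Z_0(1-\sum_iy_i)}{Z_0(1)}=Q_\lambda(k_1,\ldots,k_r).
\end{equation}

Let $m_1\ge m_2\ge\cdots$ be the skeleton cluster fractions. The probability in Lemma~\ref{sample} is $\E\sum m_{i_1}^{k_1}\cdots m_{i_r}^{k_r}$, summed over distinct indices. We use Kingman's moment argument~\cite{Kingman}. Ranked sequences with sum at most one form a compact space under coordinatewise convergence, and the sums just written are continuous on it when all $k_i\ge2$. By Eq.~(\ref{moments}), every subsequential limit has the densities~(\ref{rho}) with $B=0$, since a finite measure on the simplex is determined by its moments. The limit is therefore unique.

Its expected total mass is $Q_\lambda(1)=\int_0^\infty(\lambda+t)e^{-t^2/2-\lambda t}dt=1$. No mass is lost, so the convergence holds in $\ell^1$.

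\emph{Step 2: the free bonds.} Their number converges to a Poisson variable of mean $B$. The $\ell^1$ convergence lets us add them directly to the limiting masses. Distinct masses $m_i,m_j$ then receive independent Poisson numbers of bonds, with means $2Bm_im_j$.

Consider $l$ masses with total $y$. The probability that the bonds among them connect them is
\[
\Pi(m_1,\ldots,m_l)=e^{-B(y^2-\sum_i m_i^2)}\sum_{\Gamma}\prod_{ij\in\Gamma}\big(e^{2Bm_im_j}-1\big),
\]
where $\Gamma$ runs over the connected graphs on $l$ labeled points.

Now take $r$ disjoint groups of masses with totals $y_1,\ldots,y_r$, and let $y_0=1-\sum_{i\ge1}y_i$. The probability that no bond joins two groups, or a group to the remainder, is $\exp[-B(1-\sum_{i=0}^ry_i^2)]$. Integrate over the constituents of each group, using the densities of Step 1. This gives Eq.~(\ref{rho}), with
\begin{equation}\label{wsum}
w(y)=e^{By^2}\sum_{l\ge1}\frac1{l!}\int_{m_1+\cdots+m_l=y}\Pi(m_1,\ldots,m_l)\prod_{i=1}^lw_0(m_i),
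\end{equation}
where the integral is taken as in a convolution.

A union bound over spanning trees and Cayley's formula give $\Pi\le(2B)^{l-1}y^{l-2}\prod_im_i$. Since $xw_0=\lambda g_1+g_2$, the sum~(\ref{wsum}) is finite for every $B$. Its expansion in $B$ has nonnegative coefficients, so that expansion converges too. The coefficient of $B^0$ is $w_0$. Every higher coefficient is a finite combination of convolutions of the functions $x^mw_0$, $m\ge1$, and so has a Laplace transform.

\emph{Step 3: evaluation of $w$.} The cluster fractions sum to one, so $\int_0^1yw(y)Z(1-y)\,dy=Z(1)$ for all $\lambda$ and $B$. Replacing $(\lambda,B)$ by $(\lambda/\sqrt x,Bx^2)$ turns $Z(y)$ into $\sqrt x\,Z(xy)$. By Eq.~(\ref{wsum}), it turns $w(y)$ into $xw(xy)$. Hence
\begin{equation}\label{volterra}
xZ(x)=\int_0^xy\,w(y)\,Z(x-y)\,dy\qquad(x>0).
\end{equation}
Expand in $B$ and transform each order. As formal series, $\widehat{xw}=-\partial_s\ln\hat Z$. Since $\partial_s=v^{-1}\partial_v$, the Bessel recursion gives $(-\partial_s)^m\hat Z_0=\hat Z_0\,v^{-2m}\theta_m(\lambda v)$. Therefore
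\[
\hat Z=\hat Z_0\sum_{j\ge0}\frac{B^j\theta_{2j}(\lambda v)}{j!\,v^{4j}} .
\]
The factor $\hat Z_0$ accounts for $w_0$. Integrating the remaining orders from $s=\infty$, where they vanish, gives Eq.~(\ref{series}). \hfill$\square$

\subsection{The original graph}\label{original}

The WS algorithm processes the sites in order and forbids loops and double bonds. Theorem~\ref{window} also holds under this rule. To see this, implement it by redrawing forbidden targets, and let $\phi$ be the mapping defined by the first draws.

Follow the $\phi$-orbits of $k$ sampled sites, and suppose that some first draw on them is rejected. Let $i$ be the earliest processed site at which this happens. One possibility is $\phi(i)\in\{i-1,i,i+1\}$. Otherwise $j=\phi(i)$ was rewired to $i$ earlier. As $j$ also lies on the orbits, its first draw was accepted, so $\phi(j)=i$.

In either case, some rewired bond revealed along the orbits must hit one of $O(k)$ specified sites. By the birthday bound in Appendix~\ref{appA}, the number of bonds revealed is $O(\sqrt{Nq})$ in probability. A rejection on the orbits thus has probability tending to zero. The limiting sampling probabilities are unchanged, and Step 1 used nothing else about the skeleton.

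For the WS graph, $\lambda=B=0$. Whenever $Nq\to\infty$, we obtain
\[
\rho_r=\Big(1-\sum_iy_i\Big)^{-1/2}\prod_i\frac1{2y_i},
\]
which is the Poisson--Dirichlet law with parameter $1/2$. Equation~(\ref{tail}) becomes
\begin{equation}
\Pr(x_1>x)\to\operatorname{artanh}\sqrt{1-x}\qquad(x\ge1/2).
\end{equation}
The mean of the largest part under this law is $0.7578\ldots$~\cite{FO}. Two random sites are connected with limiting probability $2/3$, and the whole graph is connected with probability tending to zero. None of these limits depends on $q$.

Finally, we describe how the jump at $q=0$ is rounded in the WS graph. Let $Nq\to\mu<\infty$. The number $M$ of breaks becomes Poisson with mean $\mu$, and the segment fractions become uniform on the simplex. Two sites lie in different clusters when their orbits visit disjoint sets of $\ell_1$ and $\ell_2$ segments and each closes on itself.

Put $\ell=\ell_1+\ell_2$. There are $M!/(M-\ell)!$ ordered choices of segments and $\ell_1\ell_2$ choices of closing targets. Each choice has probability $4(M-1)!/(M+\ell+1)!$, by the moment formula for the simplex. The probability that two sites are connected therefore tends to
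\begin{equation}
1-4e^{-\mu}\sum_{M\ge2}\mu^M\sum_{\ell=2}^M\binom{\ell+1}{3}\frac{(M-1)!}{(M-\ell)!\,(M+\ell+1)!}=1-\frac{\mu^2}{30}+O(\mu^3).
\end{equation}

\section{Conclusion and Discussion}

We have solved percolation on the ring for any mixture of deleted, rewired and free bonds. The solution of Ref.~\cite{CDKB} is the edge $a=0$ of this family. Its three regimes persist for all $a<1$, while the threshold at small $q$ rises from $1/4$ to $1$ as $a\to1$. For a communication chain, this means that reconnecting the loose ends of failed links can require four times as many long-range links as placing them at random.

The WS graph is a critical endpoint for every $q$, and it is very sensitive to small changes. If $b=0$ and the number of deleted bonds grows faster than $\sqrt{Nq}$, no macroscopic cluster survives. If $a=1$ and the number of free bonds diverges, however slowly, one cluster holds almost all sites. Equation~(\ref{rho}) describes the crossover between these outcomes.

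Our results concern the nearest-neighbor ring. With $k\ge2$ neighbors on each side, a site has several outgoing bonds and the mapping structure is lost. We have also not studied clusters of size $o(N)$ in the mean-field critical window around $c=1$.

\appendix
\section{The sampling formula}\label{appA}

Apart from the segment containing the origin, whose length is $O(1/q)$ in probability, the segment lengths can be taken as consecutive terms of an independent geometric sequence. All moments of $qL$ are bounded uniformly in $q$, and $\E(qL)^2=\sigma$. When $Nq\to\infty$, the weak law of large numbers gives $(1+o(1))Nq$ segments and
\begin{equation}\label{seg}
\delta^2Nq/\sigma\to1,\qquad \sum_\alpha p_\alpha^{j+1}=O(\delta^{2j})\quad(j\ge1).
\end{equation}
Passing to subsequences, we condition on the segments and treat these relations as deterministic.

Let $X_1,X_2,\ldots$ be independent segments drawn with probabilities $p_\alpha$. Let $D_\ell$ be the event that the first $\ell$ are distinct. We use the birthday theorem of Camarri and Pitman~\cite{CP}: if $\max_\alpha p_\alpha/\delta\to0$ and $\delta\ell\to t$, then $\Pr(D_\ell)\to e^{-t^2/2}$. Its hypothesis holds because Eq.~(\ref{seg}) gives $\max p_\alpha=O(\delta^{4/3})$. Splitting the draws into batches of $\lceil1/\delta\rceil$ also gives
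\[
\Pr(D_\ell)\le K e^{-\delta\ell/K}
\]
for a constant $K$ and all large $N$.

Process the $k$ sampled sites in order. From each, follow the arrows until reaching a root or a segment already seen. Let $\ell_i$ be the number of new segments found from site $i$, and put $\ell=\sum_i\ell_i$. The site starts a new block if its path ends at a new root or on one of its own new segments. Otherwise it joins the block of the segment it hits.

Divide $X_1,\ldots,X_\ell$ into consecutive batches of sizes $\ell_i$, and let $R_i$ be the sum of $p_X$ over batch $i$. Summing over the possible paths, the probability of the given partition is exactly
\begin{equation}\label{exact}
\sum_{\ell_1,\ldots,\ell_k\ge0}a^\ell\;\E\Big[\mathbf 1_{D_\ell}\prod_{i=1}^kW_i\Big].
\end{equation}
Here $W_i=R_i+(\eps/a)\mathbf 1_{\ell_i\ge1}$ if $i$ is first in its block. Otherwise $W_i=\sum R_j$, summed over the earlier members $j$ of that block.

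Put $\tau=1/(\eps+\delta)\to\infty$ and $\kappa=\eps\tau$, so that $\delta\tau=1-\kappa$. Pass to a subsequence on which $\kappa$ converges in $[0,1]$. Set $\ell_i=\lfloor\tau z_i\rfloor$ and $z=\sum_iz_i$. The variable $p_X/\delta^2$ has mean one and bounded moments, by Eq.~(\ref{seg}). Hence $R_i/(\tau\delta^2)\to z_i$ in every $L^j$. Moreover,
\[
a^\ell\Pr(D_\ell)-e^{-\kappa z-(1-\kappa)^2z^2/2}\to0 .
\]

Multiply $W_i$ by $\tau$ for the first member of each block, and divide it by $\tau\delta^2$ for the others. By Cauchy--Schwarz and the birthday bound, the normalized summand is at most $K'(1+z)^ke^{-z/K'}$. Dominated convergence shows that Eq.~(\ref{exact}) equals
\[
(1+o(1))\,(\tau\delta)^{2(k-r)}\int_{[0,\infty)^k}e^{-\kappa z-(1-\kappa)^2z^2/2}
\prod_{i\ \mathrm{first}}\big[\kappa+(1-\kappa)^2z_i\big]\prod_{i\ \mathrm{other}}\Big(\sum_{j}z_j\Big)\,d^kz ,
\]
where $j$ again runs over the earlier members of the block of $i$. The integral is continuous and strictly positive for $\kappa\in[0,1]$, so the error is relative.

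Substitute $t_i=\tau\delta z_i$ and $\lambda=\eps/\delta$. The prefactor cancels, the exponential becomes $e^{-\lambda t-t^2/2}$ with $t=\sum_it_i$, and each first member contributes $\lambda+t_i$. Integrating within a block of size $m$ at fixed total gives $f_m$. This proves Lemma~\ref{sample}. \hfill$\square$

\section{Proof of Theorem~\ref{bulk}}\label{appB}

It suffices to consider subsequences on which $q$, $\eps$, $Nq\eps^2$ and $c$ converge, the last two possibly to infinity. We put $c=\infty$ when $\eps=0$. Let $m_*$ be the fraction of sites in the skeleton cluster of a uniform site.

\emph{Step 1: the skeleton.} Suppose that $Nq\eps^2\to\infty$. We claim that, given the skeleton, the law of $Nq\eps^2m_*/\sigma$ converges in probability to a deterministic law on $(0,\infty)$. We also claim that this is the limit law of $q\eps^2C/\sigma$. Denote a variable with this law by $Y$.

If $\eps\to0$, then $\lambda=\eps/\delta\to\infty$. Lemma~\ref{sample} and Eq.~(\ref{fhat}) give
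\[
Q_\lambda(k)\sim(2k-3)!!\,\lambda^{2-2k},\qquad Q_\lambda(k,k)\sim Q_\lambda(k)^2 .
\]
Given the segments, the variable $\lambda^{2k-2}\sum_im_i^k$ therefore has mean tending to $(2k-3)!!$. Its second moment is asymptotic to $\lambda^{4k-4}[Q_\lambda(k,k)+Q_\lambda(2k)]$, which tends to the square of that number. So every conditional moment of $\lambda^2m_*$ converges in probability to the corresponding moment of a squared standard Gaussian. These moments determine the law, which agrees with Eq.~(\ref{chi}).

If $\eps$ has a positive limit, explore backward from one or two uniformly chosen roots. When a segment of length $L$ is examined, there are $(1+o(1))Nq$ unexamined segments. Each points into it independently with probability $(1+o(1))aL/N$. As long as boundedly many segments have been examined, the explorations agree in the limit with independent copies of the branching process of Sec.~\ref{model}.

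That process is uniformly subcritical. Its number of segments is tight, and $q\mathcal T$ converges in law with bounded second moment. There are $(1+o(1))Nq\eps$ roots. First and second moments thus give
\[
\frac1{Nq}\sum_{\rm trees}g(q\,|{\rm tree}|)-\eps\,\E g(q\mathcal T)\to0
\]
in probability, for continuous $g$ of compact support in $[0,\infty)$. Take $g(x)$ to be $x$ times a test function. Since $\eps\,\E(q\mathcal T)=1$, the limiting size-biased law has total mass one. No mass remains in large trees or in clusters with cycles, and the claim follows.

\emph{Step 2: the free bonds.} We use the queue form of breadth-first exploration~\cite{Aldous97,Limic}. Given the skeleton, let mass $m_i$ arrive at an independent exponential time $\xi_i$ of rate $2Nqb\,m_i$ and require service time $m_i$. An undiscovered mass $m_j$ arrives during the service of $m_i$ with probability $1-e^{-2Nqb\,m_im_j}$. This is the probability that a free bond joins them. By lack of memory, the busy periods have the joint law of the final cluster fractions.

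The busy periods are the excursions of $F(t)-t$ above its running minimum, where $F(t)=\sum_im_i\mathbf 1_{\xi_i\le t}$. Given the skeleton,
\[
\E F(t)=1-\E e^{-Wt},\qquad \operatorname{Var}F(t)\le\sum_im_i^2,\qquad W=2Nqb\,m_* .
\]

Suppose first that $Nq\eps^2\to\infty$ and $c\to c_0\in(0,\infty)$. Step 1 gives $\sum_im_i^2\to0$, and $W$ converges in law to $c_0Y$. By monotonicity, $F$ converges uniformly in probability to $F_0(t)=1-\E e^{-c_0Yt}$. Let $P_0$ be the largest root of $F_0(t)=t$. The function $F_0(t)-t$ is strictly concave, positive on $(0,P_0)$, and strictly decreasing beyond $P_0$. Hence the longest busy period has length $P_0+o(1)$, and all others have length $o(1)$.

By Step 1, the right side of Eq.~(\ref{branch}) at $h=0$ also converges to $F_0$. Strict concavity then gives $P(q,a,b)\to P_0$.

If $c\to0$, increase $b$ until $c=1/2$. Adding bonds cannot decrease $x_1$, so the preceding case gives $x_1\to0$. Also $P(q,a,b)=0$ for large $N$.

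In the remaining cases $c\to\infty$, and $W\to\infty$ in probability. When $Nq\eps^2\to\infty$, this follows from Step 1. When $Nq\eps^2$ is bounded, the hypothesis forces $Nqb\to\infty$, while Theorem~\ref{window} shows that the limit law of $m_*$ has no atom at zero.

Thus $F(t)\to1$ in probability for each $t>0$. The busy period in progress at time $t$ has length at least $F(t)-t$, so $x_1\to1$ and $x_2\to0$. Finally, $P(q,a,b)\to1$, because the limit law of $q\eps^2C/\sigma$ has no atom at zero, or by definition if $\eps=0$. \hfill$\square$

\end{document}
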